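\documentclass[10pt,oneside]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Alg}{\operatorname{Alg}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title[Riesz factorization for subdiagonal algebras]{Accretive operators and\\ the Riesz factorization for subdiagonal algebras}
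\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A subdiagonal algebra is a non-commutative analogue of $H^\infty$ inside a von Neumann algebra, and it has an associated scale of Hardy spaces $H^p$.

We prove the Riesz factorization theorem for every maximal subdiagonal algebra in a $\sigma$-finite von Neumann algebra: if $1/r=1/p+1/q$, then each element of $H^r$ is the product of an element of $H^p$ and an element of $H^q$, with control of the norms. It follows that every weak*-continuous functional on the analytic Toeplitz algebra is a vector functional. The factorization also holds for arbitrary nests on a separable Hilbert space. For the analytic algebra of a flow and $1<p,q<\infty$, we obtain the best constant.
\end{abstract}

\subjclass[2020]{Primary 46L52; Secondary 47L45, 47L35, 47B44}

\maketitle

\section{Introduction}

A \emph{subdiagonal algebra} in a von Neumann algebra $\cM$ is a weak*-closed unital subalgebra $\cA$ such that $\cA+\cA^*$ is weak* dense in $\cM$, together with a faithful normal conditional expectation $\Phi$ of $\cM$ onto $\cD=\cA\cap\cA^*$ which satisfies
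\[
\Phi(ab)=\Phi(a)\Phi(b),\quad a,b\in\cA.
\]
It is \emph{maximal} if no larger algebra is subdiagonal with respect to $\Phi$. These algebras were introduced by Arveson \cite{Arv67}. Examples include $H^\infty$ of the disk, the algebras of atomic nests, and the analytic algebra of a flow which has a faithful invariant normal state \cite{LM}. The modular flow provides an example in every $\sigma$-finite von Neumann algebra.

A maximal subdiagonal algebra determines Hardy spaces $H^p$ inside the non-commutative spaces $L^p(\cM)$, and $H^pH^q\subseteq H^r$ when $1/r=1/p+1/q$. The \emph{Riesz factorization problem} asks whether, as on the disk, every element of $H^r$ is a single such product.

When $\Phi$ preserves a faithful normal tracial state, the answer is yes. This was shown by Marsalli and West \cite{MW}, and for all exponents by Bekjan and Xu \cite{BX}. Bekjan and Ospanov \cite{BO} have a theorem of Riesz type for semifinite traces. Without a trace, the best results we know are those of Ji \cite{Ji19} and Zhang and Ji \cite{ZJ}. They assume that $r\geq1$ and that $\cA$ is of \emph{type 1}, which means that the invariant subspaces of $H^2$ are all of Beurling type. (A preprint of Bekjan on the problem is cited in \cite{Lab}. We have not seen it, and the papers \cite{Ji19,ZJ} are later.) The situation for nests is similar. Shields \cite{Shi} factored the upper triangular trace class matrices. Power \cite{Pow} extended this to well-ordered nests, and for general nests obtained a weak factorization, that is, a sum of products.

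The usual proof goes through wandering vectors. One finds a wandering vector which generates a suitable cyclic subspace, and reads off an outer factor. In an infinite von Neumann algebra, a cyclic subspace can have a summand which contains no wandering vectors (see \cite{Lab}), and outer factors need not exist. Larson \cite{Lar} showed that they fail to exist for some positive invertible operator whenever the nest is uncountable.

In this paper we solve the Riesz factorization problem for all maximal subdiagonal algebras in $\sigma$-finite von Neumann algebras, and for all exponents $0<p,q<\infty$. The product of the norms of the factors is at most $3^{\lceil 8/p\rceil}$ times the norm of the given element. The same proof works for every nest on a separable Hilbert space.

The argument has a loose parallel in Kennedy's work \cite{Ken} on free semigroup algebras. There a wandering vector is available at first only in an ampliation. Kennedy brings this information down to the original space as a factorization of the weak*-continuous functionals, which he obtains by successive corrections in the manner of Brown \cite{Bro}. We work in the crossed product by the modular group, whose finite corners have enough wandering vectors. We need a different way to descend, because the outer factors in the corners need not converge to an outer factor. We use them only to show that an accretive element of $H^2$ has analytic resolvents, a property which does pass to the limit. An inequality of Kato \cite{Kat} then shows that fractional powers of such elements can stand in for outer factors. One consequence is the analogue of Kennedy's factorization of functionals.

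Once a factorization exists, it can be improved by successive corrections which leave the product unchanged. If $\cA$ is the analytic algebra of a flow and $1<p,q<\infty$, we show in this way that the constant can be lowered to $1+\epsilon$. We do not obtain this last refinement for general $\cA$.

\section{Preliminaries}

Let $\cR$ be a von Neumann algebra with a faithful normal semifinite trace $\tau$. We write $L^0$ for the algebra of $\tau$-measurable operators, and $\mu_t(x)$ for the generalized singular numbers of $x\in L^0$. The following facts are in \cite{FK,Ter}. We have
\[
\mu_{s+t}(x+y)\leq\mu_s(x)+\mu_t(y),\qquad \mu_{s+t}(xy)\leq\mu_s(x)\mu_t(y),
\]
where $\mu_0$ is read as the operator norm. A sequence $x_j$ tends to $0$ in measure if and only if $\mu_t(x_j)\to0$ for every $t>0$. In this topology $L^0$ is a topological $*$-algebra with closed positive cone. A bounded sequence in $\cR$ which converges in measure also converges weak*.

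\begin{lem}\label{lem:strong}
Let $u_j$ be a bounded sequence in $\cR$ which tends to $0$ strongly. If $z\in L^0$ and $\mu_t(z)\to0$ as $t\to\infty$, then $u_jz\to0$ in measure.
\end{lem}
\begin{proof}
We may assume $\|u_j\|\leq1$. The operators $z_m=z1_{[1/m,m]}(|z|)$ belong to $L^2(\cR,\tau)$ and converge to $z$ in measure. For fixed $m$, we have $u_jz_m\to0$ in $L^2(\cR,\tau)$. Now use $\mu_{2t}(u_jz)\leq\mu_t(z-z_m)+\mu_t(u_jz_m)$.
\end{proof}

Let $\cA$ be a maximal subdiagonal algebra in a $\sigma$-finite von Neumann algebra $\cM$, and put $\cA_0=\cA\cap\ker\Phi$. Fix a faithful normal state $\varphi$ with $\varphi\circ\Phi=\varphi$. Its modular group $\sigma$ commutes with $\Phi$, and by a theorem of Ji, Ohwada and Saito \cite{JOS}, it leaves $\cA$ invariant.

Unless stated otherwise, $\cR$ will be the crossed product $\cM\rtimes_\sigma\mathbb{R}$, with its canonical trace $\tau$ and dual action $\theta$. Haagerup's spaces \cite{Ter} are
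\[
L^p=L^p(\cM)=\{x\in L^0:\theta_s(x)=e^{-s/p}x\text{ for all }s\},\quad 0<p\leq\infty,
\]
and $L^\infty=\cM$. By \cite[Lemma 4.8]{FK},
\begin{equation}\label{eq:mu}
\mu_t(x)=t^{-1/p}\|x\|_p,\quad x\in L^p.
\end{equation}
The functional $\tr$ on $L^1$ identifies $L^1$ with the predual of $\cM$. Let $h\in L^1$ be the density of $\varphi$. It is positive and injective, the unitaries $h^{it}$ implement $\sigma$, and together with $\cM$ they generate $\cR$. If $x,y\in L^p$ and $xx^*\leq yy^*$, then $x=yv$ for a contraction $v\in\cM$.

For $0<p<\infty$, the Hardy spaces $H^p$ and $H^p_0$ are the closures in $L^p$ of $\cA h^{1/p}$ and $\cA_0h^{1/p}$. If $a\in\cA$ is entire for $\sigma$, then $h^{1/p}a=\sigma_{-i/p}(a)h^{1/p}$ with $\sigma_{-i/p}(a)\in\cA$. By Gaussian smoothing and Lemma \ref{lem:strong}, the elements $ah^{1/q}$ with $a$ entire are dense in $H^q$. Hence H\"older's inequality gives $H^pH^q\subseteq H^r$ when $1/r=1/p+1/q$. We require the following result of Ji \cite{Ji14}.

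\begin{thm}\label{thm:ji}
If $1<q<\infty$ and $1/q+1/q'=1$, then
\[
H^q=\{x\in L^q:\tr(xy)=0\text{ for all }y\in H_0^{q'}\}.
\]
In particular, $L^2$ is the orthogonal sum of $H^2$ and $(H^2_0)^*$.
\end{thm}

A subdiagonal algebra $\cC$ is \emph{finite} if its expectation preserves a finite faithful normal trace. In this case we write $H^p(\cC)$ and $H^p_0(\cC)$ for the closures of $\cC$ and $\cC_0$ in the tracial $L^p$-space, and $H^\infty(\cC)=\cC$. The next theorem is taken from \cite[Section 3]{BX}. Its first part is the outer factorization supplied by wandering vectors.

\begin{thm}\label{thm:bx}
Let $\cC$ be a finite subdiagonal algebra, and let $L^p$ denote the tracial spaces.
\begin{enumerate}
\item If $x\in L^1$ has a bounded inverse, then $x=ub$, where $u$ is unitary, $b\in H^1(\cC)$ and $b^{-1}\in\cC$.
\item If $0<r<q\leq\infty$, then $H^r(\cC)\cap L^q=H^q(\cC)$ and $H_0^r(\cC)\cap L^q=H_0^q(\cC)$.
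\end{enumerate}
\end{thm}

Finite subdiagonal algebras enter through the crossed product. Let $\cB$ be the weak*-closed span of the operators $ah^{it}$, for $a\in\cA$ and $t\in\mathbb{R}$. It is an algebra because $\cA$ is $\sigma$-invariant. It contains the bounded Borel functions of $h$, and $\cB+\cB^*$ is weak* dense in $\cR$.

Every $\varphi$-preserving conditional expectation $\Psi$ on $\cM$ extends to a $\tau$-preserving normal conditional expectation on $\cR$ which sends $xh^{it}$ to $\Psi(x)h^{it}$ (see \cite[Section 2]{JX}). The extension of $\Phi$ is multiplicative on $\cB$, by separate weak* continuity. If $x\in\cB$ is self-adjoint and $x_0=x-\Phi(x)$, then $\Phi(x_0^2)=\Phi(x_0)^2=0$, so $x=\Phi(x)$. Thus $\cB$ is subdiagonal in $\cR$. The projections
\[
e_n=1_{[1/n,n]}(h),\quad n\geq2,
\]
lie in its diagonal, have finite trace, and increase to $1$. It follows that $e_n\cB e_n$ is a finite subdiagonal algebra in $e_n\cR e_n$.

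For $e=e_2$, $1<q<\infty$ and $z\in L^q$, the operator $eze$ is $\tau$-integrable, and
\begin{equation}\label{eq:trace}
\tau(eze)=\tau(h^{1/q}e)\,\tr(zh^{1/q'}).
\end{equation}
Indeed, by \eqref{eq:mu}, the norm of $eze$ in $L^1(\cR,\tau)$ is at most $\|z\|_q\int_0^{\tau(e)}t^{-1/q}\,dt$. So it is enough to check \eqref{eq:trace} for $z=mh^{1/q}$ with $m\in\cM$. In that case it follows by applying the extension of the expectation $\Psi=\varphi(\cdot)1$.

Finally, we state the case of Kato's inequality \cite[Theorem 1.1]{Kat} that we need. Powers are taken with respect to the principal branch.

\begin{thm}\label{thm:kato}
Let $k$ be a bounded operator with $\re k\geq\delta>0$, and let $0<\alpha<1/2$. Then for every vector $\xi$,
\[
\|k^\alpha\xi\|\leq K_\alpha\|(k^\alpha)^*\xi\|,\qquad K_\alpha=\tan\frac{\pi(1+2\alpha)}{4}.
\]
\end{thm}

\section{Accretive Operators}\label{sec:accretive}

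In this section we show that the fractional powers of an accretive element of $H^2$ are analytic, and that they can be cancelled from an analytic product. We begin with some facts which hold for any semifinite $(\cR,\tau)$.

\begin{defn}
An operator $k\in L^0$ is \emph{accretive} if $\re k\geq0$.
\end{defn}

Let $k$ be accretive and $\lambda>0$. The intersection of the domains of $k$ and $k^*$ is a core for both operators, and on it $\lambda+k$ and $\lambda+k^*$ are bounded below by $\lambda$. Hence $\lambda+k$ has an inverse in $\cR$, and
\[
\|(\lambda+k)^{-1}\|\leq1/\lambda,\qquad\|k(\lambda+k)^{-1}\|\leq1.
\]
By the resolvent identity, $(\lambda+k)^{-1}$ depends continuously on $k$ in the measure topology. For $0<\alpha<1$, define
\begin{equation}\label{eq:power}
k^\alpha=\frac{\sin\pi\alpha}{\pi}\left(\int_0^\Lambda\lambda^{\alpha-1}k(\lambda+k)^{-1}\,d\lambda+k\int_\Lambda^\infty\lambda^{\alpha-1}(\lambda+k)^{-1}\,d\lambda\right).
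\end{equation}
Both integrals converge in norm, and the result does not depend on $\Lambda>0$. This is the usual power if $k$ is positive, or if $k$ is bounded and $\re k\geq\delta>0$.

\begin{lem}\label{lem:powers}
Let $k\in L^0$ be accretive, and let $0<\alpha<1$. Then
\begin{enumerate}
\item $\mu_t(k^\alpha)\leq\mu_t(k)^\alpha/(1-\alpha)$ for all $t>0$,
\item $k^{1-\alpha}k^\alpha=k$,
\item $(\re k)^{2\alpha}\leq K_\alpha\,k^\alpha(k^\alpha)^*$ if $\alpha<1/2$.
\end{enumerate}
\end{lem}
\begin{proof}
Estimating the two integrals in \eqref{eq:power} in norm gives
\[
\mu_t(k^\alpha)\leq\frac{\sin\pi\alpha}{\pi}\left(\frac{\Lambda^\alpha}{\alpha}+\mu_t(k)\frac{\Lambda^{\alpha-1}}{1-\alpha}\right).
\]
Letting $\Lambda$ decrease to $\mu_t(k)$ proves (1).

Uniformly over all accretive $k$, the integrands in \eqref{eq:power} are Lipschitz in norm on compact subsets of $(0,\infty)$, and the contributions near $0$ and $\infty$ are small. So each integral is a norm limit, uniformly in $k$, of finite linear combinations of $1$ and resolvents of $k$. It follows that $k\mapsto k^\alpha$ is continuous in measure on the accretive operators.

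The bounded operators $k_\delta=\delta+k(1+\delta k)^{-1}$ satisfy $\re k_\delta\geq\delta$. They converge to $k$ in measure as $\delta\to0$, since
\[
k_\delta-k=\delta-\delta k^2(1+\delta k)^{-1}.
\]
It therefore suffices to prove (2) and (3) when $k$ is bounded and $y=\re k\geq\delta$. Then (2) follows from the holomorphic functional calculus.

For (3), write $\lambda+k=(\lambda+y)^{1/2}(1+ib)(\lambda+y)^{1/2}$ with $b$ self-adjoint. Since $\re(1+ib)^{-1}\leq1$, we have $\re(\lambda+k)^{-1}\leq(\lambda+y)^{-1}$. Substituting this into \eqref{eq:power}, with $k(\lambda+k)^{-1}=1-\lambda(\lambda+k)^{-1}$, gives $y^{2\alpha}\leq\re k^{2\alpha}$. By Theorem \ref{thm:kato},
\[
(y^{2\alpha}\xi,\xi)\leq\re(k^\alpha\xi,(k^\alpha)^*\xi)\leq K_\alpha\|(k^\alpha)^*\xi\|^2.\qedhere
\]
\end{proof}

We now return to the crossed product. The resolvents of an element of $L^2$ do not belong to any $L^p$, so we need a larger class of analytic operators, which plays the part of the Smirnov class. For $0<r\leq1$, put
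\[
N_r(x)=\int_0^1\mu_t(x)^r\,dt,\qquad\cL_r=\{x\in L^0:N_r(x)<\infty\}.
\]
Then $N_r^{1/r}$ is a quasi-norm on $\cL_r$. By \eqref{eq:mu}, $L^p$ is continuously contained in $\cL_r$ for $r<p$. By dominated convergence, if $x_j\to0$ in measure and $\mu_t(x_j)\leq Ct^{-1/p}$, then $x_j\to0$ in $\cL_r$ for $r<p$.

\begin{defn}
Let $\cN_r$ be the closure of $\cB$ in $\cL_r$, and let $\cN$ be the union of the $\cN_r$ over $0<r\leq1$. An operator $F\in\cN$ is \emph{cancellable} if, for $0<q<\infty$ and $z\in L^q$, the condition $Fz\in\cN$ implies $z\in\cN$.
\end{defn}

\begin{lem}\label{lem:smirnov}
The set $\cN$ is an algebra, and $H^p\subseteq\cN_r$ for $r<p$. If $1<q<\infty$, then $\cN\cap L^q=H^q$.
\end{lem}
\begin{proof}
The spaces $\cN_r$ increase as $r$ decreases, and each is a $\cB$-bimodule. The Cauchy--Schwarz inequality gives $N_{r/2}(xy)\leq2N_r(x)^{1/2}N_r(y)^{1/2}$. Hence $\cN_r\cN_r\subseteq\cN_{r/2}$, and $\cN$ is an algebra. For $a\in\cA$, the operators $ah^{1/p}1_{[0,j]}(h)$ belong to $\cB$ and converge to $ah^{1/p}$ in $\cL_r$. Thus $H^p\subseteq\cN_r$.

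Now let $x\in\cN\cap L^q$, and choose $r<1$ and $x_j\in\cB$ with $x_j\to x$ in $\cL_r$. Let $a\in\cA_0$ and $e=e_2$. The operators $ex_jae$ belong to $(e\cB e)_0$, and they converge to $exae$ in $L^r(e\cR e,\tau)$. Moreover, $exae$ is $\tau$-integrable. By Theorem \ref{thm:bx}(2), it belongs to $H^1_0(e\cB e)$, so its trace is $0$. By \eqref{eq:trace}, $\tr(xah^{1/q'})=0$. Theorem \ref{thm:ji} now gives $x\in H^q$.
\end{proof}

The next lemma is the only place where we use outer factorization. Results of this kind are well known for finite algebras, and are basic to Randrianantoanina's work on the Hilbert transform \cite{Ran}. We include a proof of the version we need.

\begin{lem}\label{lem:finite}
Let $\cC$ be a finite subdiagonal algebra with expectation $\Phi$ and trace $\tau$. If $x\in H^1(\cC)$ and $\re x\geq\lambda>0$, then $x^{-1}\in\cC$.
\end{lem}
\begin{proof}
Write $x=ub$ as in Theorem \ref{thm:bx}(1). The unitary $u=xb^{-1}$ belongs to $H^1(\cC)$, and hence to $\cC$. Let $\xi=1-u\Phi(u)^*$. Then $\xi\in\cC$, and $\xi^*u=u-\Phi(u)\in\cC_0$. Since $b\xi\in H^1(\cC)$,
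\[
\lambda\tau(\xi^*\xi)\leq\re\tau(\xi^*x\xi)=\re\tau\big((u-\Phi(u))b\xi\big)=0.
\]
Thus $\xi=0$, which says that $u^*=\Phi(u)^*\in\cC$. Hence $x^{-1}=b^{-1}u^*\in\cC$.
\end{proof}

\begin{thm}\label{thm:accretive}
Let $k\in H^2$ be accretive, and let $0<\alpha<1$. Then $k^\alpha\in H^{2/\alpha}$, and
\[
\|k^\alpha\|_{2/\alpha}\leq\|k\|_2^\alpha/(1-\alpha).
\]
If $\re k$ is injective, then $k^\alpha$ is cancellable.
\end{thm}
\begin{proof}
Put $k_n=e_nke_n$. Since $k\in\cN_1$, the accretive operator $k_n$ belongs to $H^1(e_n\cB e_n)$. For $\lambda>0$, Lemma \ref{lem:finite} shows that the inverse of $\lambda e_n+k_n$ in $e_n\cR e_n$ belongs to $\cB$. Adding $\lambda^{-1}(1-e_n)$ gives $(\lambda+k_n)^{-1}\in\cB$. By Lemma \ref{lem:strong}, applied to $k$ and $k^*$, we have $k_n\to k$ in measure. So the resolvents converge in measure and boundedly, and hence weak*. Therefore
\[
(\lambda+k)^{-1}\in\cB,\quad\lambda>0.
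\]

It follows that both integrals in \eqref{eq:power} belong to $\cB$, so $k^\alpha\in\cN$. A change of variable in \eqref{eq:power} gives
\[
\theta_s(k^\alpha)=(e^{-s/2}k)^\alpha=e^{-s\alpha/2}k^\alpha.
\]
Thus $k^\alpha\in L^{2/\alpha}$, and Lemma \ref{lem:smirnov} gives $k^\alpha\in H^{2/\alpha}$. The norm estimate follows from \eqref{eq:mu} and Lemma \ref{lem:powers}(1).

Suppose that $\re k$ is injective. If $e$ is the projection onto the kernel of $k^*$, then $e(\re k)e=0$, so $e=0$. Thus $k$ has dense range. The contractions $v_\lambda=\lambda(\lambda+k)^{-1}$ satisfy $\|v_\lambda k\xi\|\leq\lambda\|\xi\|$ on the domain of $k$, so they tend to $0$ strongly as $\lambda\to0$.

Now let $z\in L^q$, and suppose that $k^\alpha z\in\cN$. By Lemma \ref{lem:powers}(2), $kz=k^{1-\alpha}k^\alpha z$ belongs to $\cN_r$ for some $r<q$. Hence
\[
z-v_\lambda z=(\lambda+k)^{-1}kz\in\cN_r.
\]
By Lemma \ref{lem:strong}, $v_\lambda z\to0$ in measure, and $\mu_t(v_\lambda z)\leq t^{-1/q}\|z\|_q$. So $v_\lambda z\to0$ in $\cL_r$, and $z\in\cN_r$.
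\end{proof}

\section{Majorants and the Riesz Factorization}\label{sec:riesz}

Here is the outline of the argument. Given $x\in H^r$, the polar decomposition provides a factorization $x=\eta\zeta$ with $\eta\in L^p$ and $\zeta\in L^q$. The classical proof looks for an outer $F$ with $FF^*=\eta\eta^*$. We ask only for $F\in H^p$ such that
\begin{enumerate}
\item $\eta=Fv$ for a contraction $v\in\cM$,
\item $\|F\|_p$ is at most a constant times $\|\eta\|_p$,
\item $F$ is cancellable.
\end{enumerate}
Then $x=F(v\zeta)$, and the second factor is analytic by (3).

On the circle, it is a classical device to build such a majorant from a power of $y+i\tilde y$, where $\tilde y$ is the conjugate function of a positive function $y$. Kato's inequality allows us to do this for operators when $p$ is large. The other exponents are reached by taking products.

\begin{lem}\label{lem:large}
Let $8\leq p<\infty$, and let $\eta\in L^p$ be non-zero. Then $\eta=Fv$, where $F\in H^p$ is cancellable, $\|F\|_p\leq3\|\eta\|_p$, and $v\in\cM$ is a contraction.
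\end{lem}
\begin{proof}
By scaling, assume that $\|\eta\|_p=1$. Let $\alpha=2/p$, so that $\alpha\leq1/4$, and put
\[
y=(\eta\eta^*)^{p/4}+\tfrac13h^{1/2}.
\]
This is a positive injective element of $L^2$ with $\|y\|_2\leq4/3$. By Theorem \ref{thm:ji}, there is an orthogonal decomposition $y=y_1+y_2^*$ with $y_1,y_2\in H^2$. Let $k=y_1+y_2$. Then
\[
k\in H^2,\qquad\re k=\tfrac12(y+y^*)=y,\qquad\|k\|_2\leq\sqrt2\,\|y\|_2\leq2.
\]

Let $F=K_\alpha^{1/2}k^\alpha$. By Theorem \ref{thm:accretive}, $F$ is a cancellable element of $H^p$. Since $K_\alpha\leq K_{1/4}=1+\sqrt2$,
\[
\|F\|_p\leq(1+\sqrt2)^{1/2}\cdot2^{1/4}\cdot\tfrac43<3.
\]
The function $t^{2\alpha}$ is operator monotone, so Lemma \ref{lem:powers}(3) gives
\[
\eta\eta^*\leq y^{2\alpha}\leq FF^*.
\]
Hence $\eta=Fv$ for a contraction $v\in\cM$.
\end{proof}

For $0<p<\infty$, let $C_p=3^{\lceil8/p\rceil}$.

\begin{thm}\label{thm:majorant}
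Let $0<p<\infty$, and let $\eta\in L^p$ be non-zero. Then $\eta=Fv$, where $F\in H^p$ is cancellable, $\|F\|_p\leq C_p\|\eta\|_p$, and $v\in\cM$ is a contraction.
\end{thm}
\begin{proof}
Let $n=\lceil8/p\rceil$. Using the polar decomposition, write $\eta=\eta_1\cdots\eta_n$, where $\eta_j\in L^{np}$ and $\|\eta_j\|_{np}=\|\eta\|_p^{1/n}$. Put $v_0=1$. Applying Lemma \ref{lem:large} repeatedly, we obtain cancellable $F_j\in H^{np}$ and contractions $v_j\in\cM$ such that
\[
v_{j-1}\eta_j=F_jv_j,\qquad\|F_j\|_{np}\leq3\|\eta\|_p^{1/n}.
\]
The lemma applies at each step, since $\eta=F_1\cdots F_{j-1}(v_{j-1}\eta_j)\eta_{j+1}\cdots\eta_n$ is non-zero.

Let $F=F_1\cdots F_n$ and $v=v_n$. Then $\eta=Fv$, $F\in H^p$ and $\|F\|_p\leq3^n\|\eta\|_p$. If $z\in L^q$ and $Fz\in\cN$, then cancelling $F_1,\ldots,F_n$ in turn gives $z\in\cN$.
\end{proof}

\begin{cor}\label{cor:smirnov}
We have $\cN\cap L^q=H^q$ for all $0<q<\infty$.
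\end{cor}
\begin{proof}
By Lemma \ref{lem:smirnov}, we need only consider a non-zero $x\in\cN\cap L^q$ with $q\leq1$. Write $x=\eta\zeta$, where $\zeta\in L^2$, $\eta\in L^p$ and $1/p=1/q-1/2$. Let $\eta=Fv$ as in Theorem \ref{thm:majorant}. Cancelling $F$ gives $v\zeta\in\cN\cap L^2=H^2$. Hence $x\in H^pH^2\subseteq H^q$.
\end{proof}

\begin{thm}\label{thm:riesz}
Let $\cA$ be a maximal subdiagonal algebra in a $\sigma$-finite von Neumann algebra. Let $0<p,q<\infty$ and $1/r=1/p+1/q$. Then every $x\in L^r$ can be written as $x=FG$, with $F\in H^p$, $G\in L^q$ and
\[
\|F\|_p\|G\|_q\leq C_p\|x\|_r.
\]
If $x\in H^r$, then $G$ can be taken in $H^q$.
\end{thm}
\begin{proof}
We may assume that $\|x\|_r=1$. Let $x=u|x|$ be the polar decomposition, and write $u|x|^{r/p}=Fv$ as in Theorem \ref{thm:majorant}. Put $G=v|x|^{r/q}$. Then $x=FG$, $\|F\|_p\leq C_p$ and $\|G\|_q\leq1$. If $x\in H^r$, then $FG\in\cN$. Since $F$ is cancellable, $G\in\cN$, and Corollary \ref{cor:smirnov} gives $G\in H^q$.
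\end{proof}

For $a\in\cA$, let $T_a$ be left multiplication by $a$ on $H^2$. The \emph{analytic Toeplitz algebra} is $\cT=\{T_a:a\in\cA\}$. A weak*-closed space of operators has \emph{property $\mathbb{A}_1(C)$} if, for every $\epsilon>0$, each weak*-continuous functional $\psi$ on it has the form $T\mapsto(Tf,g)$ with $\|f\|\|g\|\leq(C+\epsilon)\|\psi\|$.

\begin{cor}\label{cor:a1}
The algebra $\cT$ is weak*-closed and has property $\mathbb{A}_1(81)$. In particular, its weak* and weak operator topologies are the same.
\end{cor}
\begin{proof}
Let $x\in L^1$, and factor $x=FG$ as in Theorem \ref{thm:riesz} with $p=q=2$. If $g$ is the projection of $G^*$ onto $H^2$, then
\[
\tr(ax)=(T_aF,g)\quad\text{for }a\in\cA,\qquad\|F\|_2\|g\|_2\leq81\|x\|_1.
\]
So the weak*-continuous contraction $a\mapsto T_a$ is bounded below, and its range is weak*-closed by the Krein--Smulian theorem. If $\psi$ is a weak*-continuous functional on $\cT$, then $a\mapsto\psi(T_a)$ is weak* continuous with norm at most $\|\psi\|$. It is therefore given by some $x\in L^1$ whose norm is at most $(1+\epsilon)\|\psi\|$.
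\end{proof}

A nest algebra is subdiagonal only if the nest is atomic, but the argument does not need this. Let $\cS_p$ denote the Schatten class.

\begin{thm}\label{thm:nest}
Let $\cE$ be a nest on a separable Hilbert space $\cH$. Let $0<p,q<\infty$ and $1/r=1/p+1/q$. Then every $x\in\cS_r\cap\Alg\cE$ can be written as $x=FG$, with $F\in\cS_p\cap\Alg\cE$, $G\in\cS_q\cap\Alg\cE$ and $\|F\|_p\|G\|_q\leq C_p\|x\|_r$.
\end{thm}
\begin{proof}
Take $\cR=\cB(\cH)$ with its usual trace, and replace $\cN$ by $\Alg\cE$, $L^p$ by $\cS_p$, and $H^p$ by $\cS_p\cap\Alg\cE$. Replace $h$ by any positive injective operator of trace $1$. There are two points to check.

First, suppose that $z\in\cS_2$ is orthogonal to $\cS_2\cap\Alg\cE$. This space contains $E\cS_2E^\perp$ for every $E\in\cE$, so $EzE^\perp=0$, and $z^*\in\Alg\cE$. This gives the decomposition $y=y_1+y_2^*$ used in Lemma \ref{lem:large}.

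Second, let $k\in\cS_2\cap\Alg\cE$ be accretive. The negative real axis lies in the unbounded component of its resolvent set, so $(\lambda+k)^{-1}\in\Alg\cE$ for $\lambda>0$. Hence $k^\alpha\in\Alg\cE$, and Lemma \ref{lem:powers}(1) gives the norm estimate in Theorem \ref{thm:accretive}. If $\re k$ is injective and $k^\alpha z\in\Alg\cE$, then $z$ is the strong limit of $(\lambda+k)^{-1}k^{1-\alpha}k^\alpha z$ as $\lambda\to0$. So $z\in\Alg\cE$.

The proofs of Lemma \ref{lem:large} and Theorems \ref{thm:majorant} and \ref{thm:riesz} now apply.
\end{proof}

\section{Flows and the Best Constant}\label{sec:flows}

A \emph{flow} on $\cM$ is a pointwise weak*-continuous one-parameter group $\gamma$ of automorphisms. Its \emph{analytic algebra} $H^\infty(\gamma)$ consists of the elements whose Arveson spectrum lies in $[0,\infty)$. For $f\in L^1(\mathbb{R})$, put
\[
\gamma_f(x)=\int f(t)\gamma_t(x)\,dt,\qquad\hat f(\lambda)=\int f(t)e^{i\lambda t}\,dt.
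\]
The spectrum of $\gamma_f(x)$ lies in the support of $\hat f$.

In this section we improve a factorization $FG$ by replacing it with $(Fc)(c^{-1}G)$, for $c$ invertible in $H^\infty(\gamma)$. The functional $|F|^p-|G^*|^q$ measures how far the factorization is from being optimal, and we show that it can be made small. The successive corrections $c$ need not converge, but we can arrange that the operators $cc^*$ do. Since their limit may have no factorization, we must also be able to work with algebras which are similar to $H^\infty(\gamma)$.

We use the following theorem of Arveson \cite{Arv74}, which goes back to Forelli \cite{For}. See also \cite[Section 2]{LM}.

\begin{thm}\label{thm:forelli}
Let $V_t=\int e^{i\lambda t}\,dE(\lambda)$ be a unitary group on $\cH$, and let $\cH_\lambda$ be the range of $E[\lambda,\infty)$. Let $\gamma$ be a flow on a von Neumann algebra acting on $\cH$.
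\begin{enumerate}
\item If $V$ implements $\gamma$, then an element $x$ has spectrum in $[\nu,\infty)$ if and only if $x\cH_\lambda\subseteq\cH_{\lambda+\nu}$ for all $\lambda$.
\item If $x\cH_\lambda\subseteq\cH_{\lambda+\nu}$ for all $\lambda,\nu$ and all $x$ with spectrum in $[\nu,\infty)$, then $V$ implements $\gamma$.
\end{enumerate}
\end{thm}

\begin{lem}\label{lem:similar}
If $\gamma$ is a flow on $\cM$ and $s\in\cM$ is invertible, then there is a flow $\beta$ on $\cM$ such that $s^{-1}H^\infty(\gamma)s=H^\infty(\beta)$.
\end{lem}
\begin{proof}
In the standard representation, $\gamma$ is implemented by a unitary group with spectral subspaces $\cH_\lambda$. This group also implements a flow $\gamma'$ on the commutant $\cM'$. The closed subspaces $\cK_\lambda=s^{-1}\cH_\lambda$ form a decreasing, left continuous family with zero intersection and dense union. So they are the spectral subspaces of a unitary group $V$.

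Since $s$ commutes with $\cM'$, an element of $\cM'$ with spectrum in $[\nu,\infty)$ maps $\cK_\lambda$ into $\cK_{\lambda+\nu}$. By Theorem \ref{thm:forelli}(2), $V$ implements $\gamma'$. Hence $V$ normalizes $\cM$, and it implements a flow $\beta$ on $\cM$. By Theorem \ref{thm:forelli}(1), $x\in H^\infty(\beta)$ if and only if $x$ leaves every $\cK_\lambda$ invariant. This holds if and only if $sxs^{-1}\in H^\infty(\gamma)$.
\end{proof}

\begin{lem}\label{lem:norming}
Let $\beta$ be a flow on $\cM$, and let $\psi$ be a self-adjoint normal functional. If $|\psi(\re k)|\leq\delta\|\re k\|$ for all $k\in H^\infty(\beta)$, then $\|\psi\|\leq3\delta$.
\end{lem}
\begin{proof}
Let $y\in\cM$ be a self-adjoint contraction. Let $f_T$ be the Fej\'er kernel with $\hat f_T(\lambda)=(1-|\lambda|/T)_+$, and put $y_T=\beta_{f_T}(y)$. These are self-adjoint contractions which converge weak* to $y$ as $T\to\infty$. As $T\to0$ they have a weak* cluster point $y_0$, which is fixed by $\beta$.

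For $S<T$, the function $\hat f_T-\hat f_S$ is even, continuous, piecewise linear and compactly supported, and it vanishes at $0$. Its restriction to $[0,\infty)$, extended by zero, is therefore $\hat g$ for some $g\in L^1(\mathbb{R})$, and $f_T-f_S=g+\bar g$. The element $k=2\beta_g(y)+y_0$ belongs to $H^\infty(\beta)$, and $\re k=y_T-y_S+y_0$. Hence
\[
|\psi(y_T)-\psi(y_S)+\psi(y_0)|\leq3\delta.
\]
Letting $T\to\infty$, and $S\to0$ along a suitable net, gives $|\psi(y)|\leq3\delta$.
\end{proof}

We need two standard facts about $L^p$ for $1<p<\infty$. First, the function $\|\cdot\|_p^p/p$ is Fr\'echet differentiable, and its derivative at $f=u|f|$ is $z\mapsto\re\tr(|f|^{p-1}u^*z)$. This follows from the uniform smoothness of $L^p$ (see \cite{PX}). Second, Kosaki's generalized Powers--St{\o}rmer inequality \cite[Appendix]{HN} states that
\begin{equation}\label{eq:ps}
\|\rho^{1/p}-\rho'^{1/p}\|_p^p\leq\|\rho-\rho'\|_1
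\end{equation}
for positive $\rho,\rho'\in L^1$.

\begin{thm}\label{thm:balance}
Let $\gamma$ be a flow on $\cM$. Let $1<p,q<\infty$ and $1/r=1/p+1/q$. Then for $F\in L^p$ and $G\in L^q$,
\[
\inf_c\|Fc\|_p\|c^{-1}G\|_q=\|FG\|_r,
\]
where $c$ runs over the invertible elements of the algebra $H^\infty(\gamma)$.
\end{thm}
\begin{proof}
By H\"older's inequality, the infimum is at least $\|FG\|_r$.

The positive invertible elements of $\cM$ form a complete metric space under the Thompson metric $d(v,w)=\|\log(w^{-1/2}vw^{-1/2})\|$, which induces the norm topology. Let $\cF$ be the closure in this space of the set of all $cc^*$, with $c$ invertible in $H^\infty(\gamma)$. If $w\in\cF$, then $bwb^*\in\cF$ for every invertible $b$ in $H^\infty(\gamma)$. Define a continuous function on $\cF$ by
\[
J(w)=\frac1p\|Fw^{1/2}\|_p^p+\frac1q\|w^{-1/2}G\|_q^q.
\]
Neither norm changes if $w^{1/2}$ is replaced by an invertible $s$ with $ss^*=w$.

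Let $\epsilon>0$. By Ekeland's variational principle \cite{Eke}, there is $w\in\cF$ such that $J(w)\leq J(1)$ and
\begin{equation}\label{eq:ekeland}
J(w)\leq J(v)+\epsilon\,d(v,w),\quad v\in\cF.
\end{equation}
Put
\[
s=w^{1/2},\qquad f=Fs,\qquad g=s^{-1}G,\qquad\rho=|f|^p,\qquad\rho'=|g^*|^q.
\]

Let $k\in s^{-1}H^\infty(\gamma)s$, and let $t$ be real. Then $se^{tk}s^{-1}$ is invertible in $H^\infty(\gamma)$, so $v_t=se^{tk}e^{tk^*}s$ belongs to $\cF$. As $t\to0$, we have $d(v_t,w)=2|t|\|\re k\|+o(t)$, and
\begin{align*}
J(v_t)&=\frac1p\|fe^{tk}\|_p^p+\frac1q\|e^{-tk}g\|_q^q\\
&=J(w)+t\,\tr\big((\rho-\rho')\re k\big)+o(t).
\end{align*}
Using both signs of $t$ in \eqref{eq:ekeland} gives
\[
\big|\tr\big((\rho-\rho')\re k\big)\big|\leq2\epsilon\|\re k\|.
\]
By Lemmas \ref{lem:similar} and \ref{lem:norming}, it follows that $\|\rho-\rho'\|_1\leq6\epsilon$.

Now $\|FG\|_r=\|fg\|_r=\|\rho^{1/p}\rho'^{1/q}\|_r$. Since $\|\rho\|_1\leq pJ(1)$, H\"older's inequality and \eqref{eq:ps} give
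\[
\|\rho^{1/p}\rho'^{1/q}-\rho^{1/r}\|_r\leq(pJ(1))^{1/p}(6\epsilon)^{1/q}.
\]
The function $\|\cdot\|_r^{\min(r,1)}$ is subadditive, so $\|\rho\|_1^{1/r}\to\|FG\|_r$ as $\epsilon\to0$. Consequently
\[
\|Fw^{1/2}\|_p\|w^{-1/2}G\|_q=\|\rho\|_1^{1/p}\|\rho'\|_1^{1/q}\longrightarrow\|FG\|_r.
\]
Each $w$ is a norm limit of operators $cc^*$, so the result follows.
\end{proof}

\begin{cor}\label{cor:sharp}
Let $1<p,q<\infty$ and $\epsilon>0$. If $\cA$ is the analytic algebra of a flow, then Theorem \ref{thm:riesz} holds with $1+\epsilon$ in place of $C_p$, and $\cT$ has property $\mathbb{A}_1(1)$. Theorem \ref{thm:nest} holds with $1+\epsilon$ in place of $C_p$ for every nest.
\end{cor}
\begin{proof}
Apply Theorem \ref{thm:balance} to the factorization $x=FG$ from Theorem \ref{thm:riesz}. By Corollary \ref{cor:smirnov}, $Fc\in H^p$, and $c^{-1}G\in H^q$ if $G\in H^q$. The proof of Corollary \ref{cor:a1} then gives property $\mathbb{A}_1(1)$.

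A nest algebra on a separable Hilbert space is the analytic algebra of an inner flow on $\cB(\cH)$ \cite{LM}, and the spaces $L^p(\cB(\cH))$ can be identified with the Schatten classes. So the same argument applies to the factorization from Theorem \ref{thm:nest}.
\end{proof}

\section{Concluding Remarks}

There are three questions to ask about the Riesz factorization for a maximal subdiagonal algebra in a $\sigma$-finite von Neumann algebra.
\begin{enumerate}
\item Is every element of $H^r$ a product of elements of $H^p$ and $H^q$?
\item Can the norms of the factors be controlled independently of the algebra?
\item Can the constant be taken arbitrarily close to $1$?
\end{enumerate}

Theorem \ref{thm:riesz} answers (1) and (2) affirmatively, for all exponents. In particular, the type 1 hypothesis and the restriction $r\geq1$ in \cite{Ji19,ZJ} are not needed for the existence of a factorization. We have made no attempt to optimize $C_p$.

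Corollary \ref{cor:sharp} answers (3) for the analytic algebras of flows when $1<p,q<\infty$, and H\"older's inequality shows that no constant below $1$ is possible. We have not answered (3) in general. The flow is used only through Lemmas \ref{lem:similar} and \ref{lem:norming}. So for $1<p,q<\infty$, it would suffice to find a constant $C$ such that
\[
\|\psi\|\leq C\sup\{|\psi(\re k)|:k\in s^{-1}\cA s,\ \|\re k\|\leq1\}
\]
for every invertible $s\in\cM$ and every self-adjoint normal functional $\psi$. We do not know whether such an estimate holds for every maximal subdiagonal algebra.

\end{document}
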